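\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\FF{{\cal F}}
\def\UU{{\cal U}}

\title{Trees of Graphons and the Uniqueness of Graph Limits of Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ with degrees at most $d$ and a connected graph $F$, consider the moment
\[
t(F,G,d)=\frac{\hom(F,G)}{|G|\,d^{|F|-1}}.
\]
Convergence of these moments is dense graph convergence when $d=|G|$, and Benjamini--Schramm convergence when $d$ is fixed. We identify the structure that the moments determine, with no assumption on $d$. It is a random rooted tree of graphons: kernels on $\sigma$-finite measure spaces, glued together at single points. Such a tree is determined by its moments up to measure preserving transformations, and it has a canonical form. The rooted trees of graphons are exactly the limits of rooted finite graphs. We also define a local cut distance between graphs of arbitrary sizes and degrees, and prove a counting lemma and an inverse counting lemma for it. Thus the uniqueness, existence and metrization theorems for dense graph limits hold at every density.
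\end{abstract}

\tableofcontents

\section{Introduction}

Call $(G,d)$ an {\it admissible pair} if $G$ is a finite simple graph and $d\ge1$ is an upper bound on its degrees. Write $|G|$ for the number of nodes. For a connected simple graph $F$, let
\begin{equation}\label{eq:t}
t(F,G,d)=\frac{\hom(F,G)}{|G|\,d^{|F|-1}}\in[0,1].
\end{equation}
Following Frenkel \cite{Fr}, we call a sequence $(G_n,d_n)$ {\it convergent} if each of these moments has a limit. The choice $d_n=|G_n|$ gives the convergence of dense graphs, and a constant $d_n$ gives the local convergence of Benjamini and Schramm \cite{BS}. Between the two lie hypercubes, line graphs, geometric graphs, and Cayley graphs of growing degree.

The dense theory rests on three theorems. Lov\'asz and Szegedy \cite{LS} showed that a convergent sequence has a limit, a graphon. Borgs, Chayes and Lov\'asz \cite{BCL} showed that the moments determine this graphon up to measure preserving transformations. Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV} showed that two graphs have close moments if and only if they are close in cut distance. The goal of this paper is to prove all three for arbitrary $d_n$, with uniqueness as the central one.

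The limit object is not a single kernel. In the line graph of an $n$-regular graph, every node lies in two cliques of size $n$, and almost every short cycle stays inside one clique. So the moments see an infinite tree of cliques. We prove that every limit has this form, with general kernels in place of the cliques, and that the whole tree can be recovered from the moments.

The closest earlier work is that of Frenkel \cite{Fr}. He constructed limit objects for sequences in which the cycle densities vanish, and one of his objects is unique. This corresponds to the case when all our kernels are zero. Greb\'\i k and Rocha \cite{GR} used a similar recursive object to describe what the densities of trees determine about a graphon; metrics for that setting are in \cite{Bo,BLHVM}. The idea of describing a node recursively through its neighbors comes from these papers. Uniqueness theorems for a single kernel on a $\sigma$-finite space are proved in \cite{BCCH,Ja,BCCL}, under integrability conditions that the kernels arising here need not satisfy. Hrushovski \cite{Hr} found locally compact models for approximately homogeneous graphs with bounded doubling. The $L^p$ theory of \cite{BCCZ} uses a different normalization, and does not include bounded degree convergence.

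\section{Results}

All graphs are simple. A {\it block} of a graph is a bridge or a maximal 2-connected subgraph. Let $\FF$ be the set of connected rooted graphs, the root being denoted by $r$. The product $F_1F_2$ is formed by identifying the roots. We call $F$ {\it prime} if $F-r$ is nonempty and connected. Every $F\in\FF$ is a product of primes in a unique way, $K_1$ being the empty product.

The root of a prime graph $F$ lies in a single block, which we always denote by $B$. For $v\in V(B)\setminus\{r\}$, let $F_v$ be the component of $F-E(B)$ containing $v$, rooted at $v$. Note that $|F_v|<|F|$.

Let $M$ be the set of multiplicative functions $\theta:\FF\to[0,1]$ with $\theta(K_1)=1$. It is compact in the metric $m(\theta,\theta')=\sum_i2^{-i}|\theta(F_i)-\theta'(F_i)|$, where $F_1,F_2,\dots$ enumerates $\FF$. The coordinate functions $\theta\mapsto\theta(F)$ are closed under multiplication, so their linear span is dense in $C(M)$.

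The {\it type} of a node $x$ in an admissible pair $(G,d)$ is the function $\theta_x\in M$ given by
\[
\theta_x(F)=\hom\bigl((F,r),(G,x)\bigr)\big/d^{|F|-1}.
\]
Its average over $x$ is $t(F,G,d)$. Let $\Theta\subseteq M$ be the closure of the set of all types.

\subsection{Stars and Trees of Graphons}

Let $(\Omega,\mu)$ be a $\sigma$-finite standard Borel measure space, possibly empty. Let $W:\Omega^2\to[0,1]$ be a symmetric Borel function and $A\subseteq\Omega$ a Borel set, such that
\[
\mu(A)\le1,\qquad \deg(y):=\int W(y,z)\,d\mu(z)\le1\quad\text{for all }y.
\]
We think of an additional point, the root, which is adjacent to the points of $A$. Let $T$ be the integral operator with kernel $W$, and put
\begin{equation}\label{eq:rho}
\rho=\frac23\sum_{k\ge0}3^{-k}\,T^k\one_A .
\end{equation}
We call $S=(\Omega,\mu,W,A)$ a {\it star} if $\rho>0$ everywhere. This says that every point can be reached from the root.

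For $C\in\FF$ and bounded Borel functions $\varphi=(\varphi_v:v\in V(C-r))$ on $\Omega$, define
\begin{equation}\label{eq:s}
s(C,\varphi;S)=\int\prod_{v\sim r}\one_A(x_v)\prod_{uv\in E(C-r)}W(x_u,x_v)\prod_{v\ne r}\varphi_v(x_v)\,d\mu(x_v).
\end{equation}
Let $s_y(C,\varphi;S)$ be the same integral with $W(y,\cdot)$ in place of $\one_A$. Integrating along a spanning tree shows that both integrals converge absolutely and are at most $\prod_v\|\varphi_v\|_\infty$ in absolute value.

A star is {\it marked} by a standard Borel space $Z$ if a Borel map $\Omega\to Z$ is given. A {\it weak isomorphism} from one marked star to another is an almost everywhere defined measure preserving map that preserves $W$, $\one_A$ and the marks almost everywhere. It is an {\it isomorphism} if it is a bijection between conull sets. Two points $y,y'$ are {\it twins} if they have the same mark, the same value of $\one_A$, and $W(y,\cdot)=W(y',\cdot)$ almost everywhere. A marked star is {\it twin-free} if some conull set contains no two twins.

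A {\it system} consists of a standard Borel space $Z$ and, for each $z\in Z$, a star $S_z=(\Omega_z,\mu_z,W_z,A_z)$ with marks $\beta_z:\Omega_z\to Z$. We require that
\begin{equation}\label{eq:degree}
\deg(y)+\mu_{\beta_z(y)}\bigl(A_{\beta_z(y)}\bigr)\le1\qquad(y\in\Omega_z),
\end{equation}
and that $z\mapsto s(C,(\psi_v\circ\beta_z)_v;S_z)$ is Borel for all $C\in\FF$ and all bounded Borel functions $\psi_v$ on $Z$.

A {\it tree of graphons} is a system with a distinguished element $z$. To picture it, start with $S_z$, attach the star $S_{\beta_z(y)}$ by its root to every point $y$, and continue in the same way. We call $\beta_z(y)$ the {\it branch} at $y$. Condition \eqref{eq:degree} bounds the total degree of $y$.

A copy of $F$ in this tree has a part in the first star, and the rest of it lies in branches. Accordingly, a {\it trunk} of $F$ is a connected union of blocks containing the root, or the root alone. It is {\it full} if it contains every edge at the root. For a trunk $C$ and $v\in V(C)$, let $F_v^C$ be the component of $F-E(C)$ containing $v$, rooted at $v$. The {\it moments} of the tree are defined by $t_z(K_1)=1$ and, by induction on $|F|$,
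\begin{equation}\label{eq:tz}
t_z(F)=\sum_{C\text{ full trunk}}s(C,\varphi^C;S_z),\qquad \varphi^C_v(y)=t_{\beta_z(y)}(F^C_v).
\end{equation}
They are bounded Borel functions of $z$.

A {\it random tree of graphons} $H$ is a system with a probability measure $\lambda$ on $Z$, and its moments are $t(F,H)=\int t_z(F)\,d\lambda(z)$. It is a {\it limit} of $(G_n,d_n)$ if $t(F,G_n,d_n)\to t(F,H)$ for every $F\in\FF$.

A {\it morphism} of systems is a Borel map $f:Z\to Z'$ such that for every $z$ there is a weak isomorphism from $(S_z,f\circ\beta_z)$ to $(S_{f(z)},\beta_{f(z)})$. By induction, $t_{f(z)}=t_z$. Two random trees are {\it weakly isomorphic} if there are morphisms $f,f'$ of their systems into a third system with $f_*\lambda=f'_*\lambda'$.

\subsection{The Local Cut Distance}\label{sec:dist}

We will see in \eqref{eq:rhoprop} that the measure $\pi=\rho^2\mu$ has total mass at most $1$. Complete it to a probability measure $\nu$ by adding a point $*$ to $\Omega$. At this point set $\rho=0$ and $W=0$, and give it a new mark, also written $*$.

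Let $D\le1$ be a pseudometric on the marks, and put the mark $*$ at distance $1$ from all the others. For stars $S,S'$ with marks $\tau,\tau'$, define
\[
\Delta_D(S,S')=\inf_\gamma\Bigl(\|W-W'\|_{\square,\gamma}+\int\bigl(|\rho(y)-\rho'(y')|+D(\tau_y,\tau'_{y'})\bigr)\,d\gamma(y,y')\Bigr).
\]
Here $\gamma$ ranges over the couplings of $\nu$ and $\nu'$, and
\[
\|W-W'\|_{\square,\gamma}=\sup_{U,V}\Bigl|\int_{U\times V}\bigl(W(y,z)-W'(y',z')\bigr)\,d\gamma(y,y')\,d\gamma(z,z')\Bigr|.
\]
This is a pseudometric (see the Appendix), and it is at most $3$.

A node $x$ of an admissible pair defines a star $S(G,x)$. Its space is the component of $x$ (empty if $x$ is isolated), every node has mass $1/d$, $W$ is the adjacency matrix, and $A$ is the neighborhood of $x$. Mark each node by itself. For nodes $x,x'$ of any two admissible pairs, define
\[
D_0=0,\qquad D_{k+1}(x,x')=\tfrac13\Delta_{D_k}\bigl(S(G,x),S(G',x')\bigr),\qquad D_\infty=\sum_{k\ge1}2^{-k}D_k .
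\]
So two nodes are close if their surroundings can be overlaid with a small error in cut norm, in such a way that the matched nodes are mostly close themselves. The {\it local cut distance} $\delta((G,d),(G',d'))$ is the minimum of the expectation of $D_\infty(x,x')$ over all couplings of the uniform distributions on $V(G)$ and $V(G')$.

\subsection{Main results}

\begin{theorem}[Uniqueness]\label{thm:unique}
There is a system $\UU$, indexed by $\Theta$, with the following properties.

{\rm (i)} Every system has exactly one morphism into $\UU$, namely $z\mapsto t_z$.

{\rm (ii)} The marked stars of $\UU$ are twin-free. Every twin-free star with marks $\beta:\Omega\to\Theta$ satisfying $\deg(y)+\beta(y)(K_2)\le1$ is isomorphic to exactly one of them.

{\rm (iii)} Two random trees of graphons have the same moments if and only if they are weakly isomorphic, and this holds if and only if their images in $\UU$ have the same distribution.
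\end{theorem}

Thus $\UU$ lists every tree of graphons exactly once, and the image in $\UU$ is a canonical form.

\begin{theorem}[Structure of limits]\label{thm:exist}
{\rm (i)} A function on $\FF$ is a limit of types of nodes of admissible pairs if and only if it is the moment function of a tree of graphons.

{\rm (ii)} Every convergent sequence of admissible pairs has a random tree of graphons as its limit. This limit is unique up to weak isomorphism.
\end{theorem}

\begin{theorem}[Counting and inverse counting]\label{thm:metric}
The following hold uniformly for all admissible pairs $(G,d)$ and $(G',d')$.

{\rm (i)} For every connected $F$ and $\eps>0$ there is an $\eta>0$ such that $\delta((G,d),(G',d'))<\eta$ implies $|t(F,G,d)-t(F,G',d')|<\eps$.

{\rm (ii)} For every $\eps>0$ there are $k$ and $\eta>0$ such that if $|t(F,G,d)-t(F,G',d')|<\eta$ for all connected $F$ with at most $k$ nodes, then $\delta((G,d),(G',d'))<\eps$.
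\end{theorem}

\begin{corollary}
For a sequence of admissible pairs the following are equivalent:
{\rm (a)} it is convergent;
{\rm (b)} it is Cauchy in the local cut distance;
{\rm (c)} it has a random tree of graphons as its limit.
\end{corollary}

The proofs use two markings of the same star. A point can be marked by its branch, or by the moments of the whole tree as seen from that point. The first marking describes the tree, but it is not preserved by limits: a finite graph has no branches at all. The second is preserved by limits, and each marking can be computed from the other. The moments of the tree tell us the integrals \eqref{eq:s} over blocks only, and Section \ref{sec:iso} shows that these suffice. The weight $\rho^2$ then reduces the problem to a probability space, where the theorem of \cite{BCL} applies. In Section \ref{sec:lim} we show that copies of a block cannot escape from this weight, and that whatever does escape forms the branches.

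Two things are not proved here. The proof of Theorem \ref{thm:metric}(ii) gives no explicit bounds. Also, while Theorem \ref{thm:exist}(i) characterizes the rooted limits, we do not characterize the measures on $\Theta$ that arise from a uniformly chosen root. That question corresponds to describing the Benjamini--Schramm limits of finite graphs.

\subsection{Examples}

\begin{example}
Let $U$ be a graphon on $[0,1]$. For $x\in[0,1]$, take $\Omega=[0,1]^2$ with $W((y,a),(z,b))=U(y,z)$ and $A=\{(y,a):a\le U(x,y)\}$. Discard the points with $\rho=0$, and let every branch be the empty star. For a uniform random $x$ we get a random tree with moments $t(F,U)$. A random rooted graph of bounded degree is treated similarly, using the stars $S(G,x)$. So the two classical theories are those in which all branches are empty.
\end{example}

\begin{example}
Let $\Omega=A$ be a single atom of mass $1$, let $W=0$, and let the branch be the tree itself. The moments are $1$ on trees and $0$ on all other graphs. By \cite{Fr}, this is the limit of hypercubes, and also of incidence graphs of projective planes.
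\end{example}

\begin{example}
Let $G_n$ be the line graph of any $n$-regular graph, and $d_n=2n$. The first star of the limit consists of two disjoint cliques of mass $1/2$, both contained in $A$. Every later star is a single clique of mass $1/2$. Indeed, only $O(n^{k-2})$ cycles of length $k$ through a given node leave the two cliques at that node.
\end{example}

\begin{example}
Join two points of a cycle of length $n^2$ if their distance is at most $n$, and let $d_n=2n$. The limit is the star on $\R$ with half of Lebesgue measure, $W(y,z)=\one(|y-z|\le1)$ and $A=[-1,1]$, with empty branches. So infinite measures and non-integrable kernels occur.
\end{example}

\section{Isomorphism}\label{sec:iso}

\subsection{Preliminaries}

The operator $T$ is a contraction on $L^\infty$ and on $L^1$. Hence every star satisfies
\begin{equation}\label{eq:rhoprop}
0<\rho\le1,\qquad\int\rho\,d\mu\le1,\qquad\rho=\tfrac23\one_A+\tfrac13T\rho,\qquad T\rho\le3\rho .
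\end{equation}
In particular $\rho\ge2/3$ on $A$ and $\rho\le1/3$ off $A$, so $\one_A$ is a fixed Lipschitz function of $\rho$. Weak isomorphisms preserve $\rho$ almost everywhere. Deleting a null set of points changes no integral, and we do so freely.

Let $\tau:\Omega\to M$ be a marking. For prime $F$, write $\tau^F$ for the family of functions $y\mapsto\tau_y(F_v)$, where $v\in V(B-r)$. The {\it type} of the marked star is the element $\theta[S,\tau]\in M$ whose value on a prime graph is
\[
\theta[S,\tau](F)=s(B,\tau^F;S).
\]
For a finite graph, with each node $y$ marked by $\theta_y$, the star $S(G,x)$ has type $\theta_x$.

Now let $S_z$ be a star of a system. With $\varphi^C$ as in \eqref{eq:tz}, the moments as seen from $y\in\Omega_z$ are
\[
\tau_{z,y}(F)=\sum_{C\text{ trunk}}t_{\beta_z(y)}(F_r^C)\,s_y(C,\varphi^C;S_z).
\]

\begin{lemma}\label{lem:rec}
We have $t_z,\tau_{z,y}\in M$ and $t_z=\theta[S_z,\tau_z]$. For prime $F$,
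\begin{equation}\label{eq:rec}
\tau_{z,y}(F)=t_{\beta_z(y)}(F)+s_y(B,\tau_z^F;S_z).
\end{equation}
\end{lemma}

\begin{proof}
The (full) trunks of $F_1F_2$ are the products of (full) trunks of the factors, and the integrals factor accordingly. So $t_z$ and $\tau_{z,y}$ are multiplicative.

Let $F$ be prime. A trunk other than $\{r\}$ consists of $B$ and an arbitrary trunk of each $F_v$, and these are exactly the full trunks. Summing over them gives $t_z(F)=s(B,\tau_z^F;S_z)$ and \eqref{eq:rec}.

Suppose that all values of $\tau$ on smaller graphs are at most $1$. Then $t_z(F)\le\mu_z(A_z)$ for every $z$, and $s_y(B,\tau_z^F;S_z)\le\deg(y)$. By \eqref{eq:degree}, $\tau_{z,y}(F)\le1$.
\end{proof}

In view of \eqref{eq:rec}, for any star with marks $\tau:\Omega\to M$ we define $\beta^\tau_y$ as the multiplicative real function on $\FF$ with
\begin{equation}\label{eq:beta}
\beta^\tau_y(F)=\tau_y(F)-s_y(B,\tau^F;S)\qquad(F\text{ prime}).
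\end{equation}
A weak isomorphism that preserves $\tau$ also preserves $\beta^\tau$ almost everywhere. If two points have the same row in $W$, then they have the same $\tau$ if and only if they have the same $\beta^\tau$. So the two markings have the same twins.

\subsection{From Blocks to Connected Graphs}

A real quantity defined for all stars marked by $M$ will be called {\it readable} if it is a fixed Borel function of the type. Linear combinations, products and pointwise limits of readable quantities are readable.

\begin{lemma}\label{lem:read}
For every $C\in\FF$ and all bounded Borel functions $\psi_v$ on $M$, the quantity $s(C,(\psi_v\circ\tau)_v;S)$ is readable.
\end{lemma}

\begin{proof}
First let $C$ be a block. If $\psi_v(\theta)=\theta(F_v)$ for some graphs $F_v\in\FF$, then the quantity is $\theta[S,\tau](F)$, where $F$ is obtained by attaching $F_v$ to each node $v\ne r$ of $C$. The coordinate functions form a multiplicative class that generates the Borel sets of $M$. So the monotone class theorem, applied to one node at a time, gives the statement for all $\psi_v$.

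In general the integral factors over the prime factors of $C$. So we may assume that $C-r$ is connected and has at least two nodes. Let
\[
h=T\rho=2\sum_{k\ge1}3^{-k}T^k\one_A,
\]
and multiply the integrand by $\prod_{v\ne r}h(x_v)^{j_v}$, where all $j_v\ge1$. Expanding gives an absolutely convergent series of integrals \eqref{eq:s} over graphs $C'$. Each $C'$ is obtained from $C$ by joining every $v\ne r$ to the root by $j_v$ new paths of length at least $2$. The new nodes have weight $1$.

The graph $C'$ is simple, and it is 2-connected. Indeed, $C'-r$ is connected because $C-r$ is. If a node of $C-r$ is deleted, every remaining node reaches $r$ along a new path. If an inner node of a new path at $v$ is deleted, then $v$ still reaches $r$ through a new path at another node of $C-r$. So all terms of the series are readable.

It follows that the integral with the extra factor $\prod_{v\ne r}(1-(1-h(x_v))^n)$ is readable. Since $0\le h\le1$, letting $n\to\infty$ shows the same for the factor $\prod_{v\ne r}\one(h(x_v)>0)$. As $\rho>0$, we have $h(y)=0$ only if $\deg(y)=0$. Every node of $C-r$ has a neighbor in $C-r$, so this last factor does not change the integral.
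\end{proof}

\subsection{Stars with the Same Type}

We use the following theorem of Borgs, Chayes and Lov\'asz \cite[Theorem 2.1(i)]{BCL}. {\it Let $K$ and $K'$ be bounded symmetric measurable real kernels on Lebesgue probability spaces. Suppose that in each of them no two points outside some null set have almost everywhere equal rows. If $t(F,K)=t(F,K')$ for all simple graphs $F$, then an isomorphism mod $0$ of the two spaces carries $K$ to $K'$ almost everywhere.}

\begin{lemma}\label{lem:iso}
{\rm (i)} Every star marked by $M$ has a weak isomorphism to a twin-free one.

{\rm (ii)} Two twin-free stars marked by $M$ are isomorphic if they have the same type.
\end{lemma}

\begin{proof}
(i) Consider the Borel map $q(y)=(W(y,\cdot),\rho(y),\tau_y)$ into the Polish space $L^2(\pi)\times(0,1]\times M$. Give this space the measure $q_*\mu$, which is $\sigma$-finite because $\rho$ is integrable.

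The kernel $W$ has a spectral expansion $\sum_i\lambda_if_i\otimes f_i$ in $L^2(\pi\times\pi)$, with all $\lambda_i\ne0$. Each $f_i(y)=\lambda_i^{-1}\langle W(y,\cdot),f_i\rangle$ is a function of $q(y)$. Hence $W(y,z)=W'(q(y),q(z))$ almost everywhere, for a symmetric Borel function $W'$ with values in $[0,1]$. The set $A$ and the marks also factor through $q$. After deleting a null set we get a marked star, and $q$ is a weak isomorphism to it.

For almost every point $p$ of the new star, the first coordinate of $p$ is $W'(p,q(\cdot))$. The second coordinate is determined by the row of $p$ and the value of $\one_A$, by \eqref{eq:rhoprop}. The third is the mark. So the new star is twin-free.

(ii) Fix a Borel injection $c:[0,1]\times M\to[0,1]$. Give $\Omega$ the measure $\pi/2$, and add an atom $o$ to get a probability space. Define a symmetric kernel by
\[
K(y,z)=W(y,z),\qquad K(o,y)=2+c(\rho(y),\tau_y),\qquad K(o,o)=4\qquad(y,z\in\Omega).
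\]
Since the marked star is twin-free, $K$ has distinct rows outside a null set.

We claim that the type determines $t(F,K)$. Split this integral according to the set of nodes mapped to $o$. We get a polynomial in integrals of the form
\[
\int\prod_{uv\in E(J)}W(x_u,x_v)\prod_{v\in V(J)}\psi_v(\rho(x_v),\tau_{x_v})\,d\pi(x_v),
\]
where $J$ is connected and the $\psi_v$ are bounded Borel functions. By the monotone class theorem it suffices to treat $\psi_v(u,\theta)=u^{j_v}\theta(F_v)$. Write $d\pi=\rho^2d\mu$ and expand every factor $\rho$ by \eqref{eq:rho}. A factor $T^k\one_A(x_v)$ with $k\ge1$ joins $v$ to a root by a new path. A factor $\one_A(x_v)$ joins $v$ to the root by an edge, and repeating it has no effect. So we get a convergent series of quantities that are readable by Lemma \ref{lem:read}. This proves the claim.

By the theorem quoted above, there is an isomorphism mod $0$ between the kernels belonging to the two stars. It maps $o$ to $o'$, since the value $4$ occurs only there. As $o$ is an atom, it preserves $c(\rho,\tau)$ almost everywhere, and hence also $\rho$ and $\tau$. It preserves $W$ and $\pi$ as well. Therefore it preserves $\mu=\rho^{-2}\pi$ and $A=\{\rho\ge2/3\}$.
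\end{proof}

\section{Limits}\label{sec:lim}

\subsection{Counting Blocks}

For $0<\eps\le1$, let $\chi_\eps$ be the function that is $0$ on $[0,\eps/2]$, is $1$ on $[\eps,1]$, and is linear in between. On a star we abbreviate $\chi_\eps(\rho(y))$ to $\chi_\eps(y)$. The next estimate explains the choice of the weight $\rho^2$.

\begin{lemma}\label{lem:tight}
Let $J$ be a connected graph, and let the node $v$ lie on a path between distinct nodes $a$ and $b$. In every star,
\[
\int\rho(x_a)\rho(x_b)\,\one(\rho(x_v)\le\eps)\prod_{ij\in E(J)}W(x_i,x_j)\prod_{i\in V(J)}d\mu(x_i)\le3^{|J|}\eps .
\]
\end{lemma}

\begin{proof}
Extend the path to a spanning tree, drop the other edges, and integrate out the nodes off the path, leaves first. Let $k$ and $l$ be the distances from $v$ to $a$ and $b$ along the path. By \eqref{eq:rhoprop}, what remains is
\[
\int_{\rho\le\eps}(T^k\rho)(T^l\rho)\,d\mu\le3^{k+l}\int_{\rho\le\eps}\rho^2\,d\mu\le3^{k+l}\eps .\qedhere
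\]
\end{proof}

\begin{lemma}\label{lem:count}
For every rooted block $B$ and $\eta>0$ there is a $\zeta>0$ with the following property. Let $\varphi_v,\varphi'_v$ be $[0,1]$-valued functions on stars $S,S'$, extended by $0$ to $*$. If a coupling $\gamma$ of $\nu$ and $\nu'$ satisfies
\[
\|W-W'\|_{\square,\gamma}+\int\Bigl(|\rho-\rho'|+\sum_v|\varphi_v-\varphi'_v|\Bigr)d\gamma<\zeta,
\]
then $|s(B,\varphi;S)-s(B,\varphi';S')|<\eta$.
\end{lemma}

\begin{proof}
Let $\eps<2/3$, and insert the factor $\prod_{v\ne r}\chi_\eps(x_v)$ into \eqref{eq:s}. If $B=K_2$, nothing changes. Otherwise every $v\ne r$ lies on a cycle through $r$, and so on a path of the connected graph $B-r$ between two distinct neighbors of $r$. Since $\one_A\le\frac32\rho$, Lemma \ref{lem:tight} shows that the integral changes by at most $\frac94|B|3^{|B|}\eps$. Fix $\eps$ so that this is less than $\eta/3$.

Now write the truncated integral with respect to $\nu$. The node $v$ gets the weight $\varphi_v\chi_\eps\rho^{-2}$, multiplied by $\one_A$ if $v\sim r$. This is $\varphi_v$ times a fixed bounded Lipschitz function of $\rho$. By Lemma \ref{lem:A1}, the two truncated integrals differ by less than $\eta/3$ if $\zeta$ is small enough.
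\end{proof}

\subsection{Limit Stars and Their Branches}

In this section and below, $\Delta_m$ refers to the stars $S(G,x)$ with each node $y$ marked by $\theta_y$.

\begin{lemma}\label{lem:limit}
Let $x_n$ be nodes of admissible pairs $(G_n,d_n)$ with $\theta_{x_n}\to\theta$. Then a subsequence of the stars $S(G_n,x_n)$ converges in $\Delta_m$ to a star $S$ with marks $\tau:\Omega\to\Theta$. This star has type $\theta$, and $\beta^\tau_y\in\Theta$ for almost every $y$.
\end{lemma}

\begin{proof}
We first introduce additional marks, which will converge to the branches. Let $(G,d)$ be admissible, and let $a:V(G)\to[0,1]$ have sum at most $d$. Define $\theta_a\in M$ by the same formula as $\theta_x=\theta[S(G,x),\theta_\cdot]$, on all of $V(G)$ and with $a$ in place of $\one_A$.

Then $\theta_a\in\Theta$. To see this, replace each node $z$ by $k$ nonadjacent copies, add a new node adjacent to $\lfloor ka(z)\rfloor$ copies of each $z$, and use the degree bound $kd+1$. Homomorphisms that send a non-root node of $F$ to the new node contribute $O(1/k)$. So the type of the new node tends to $\theta_a$ as $k\to\infty$.

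For a node $y$ of $S(G_n,x_n)$ and $j\ge1$, let
\[
b^j_y=\theta_a\in\Theta,\qquad\text{where } a(z)=W(y,z)\bigl(1-\chi_{1/j}(z)\bigr).
\]
Mark $y$ by $\kappa(y)=(\rho(y),\theta_y,b_y^1,b_y^2,\dots)$, and mark the point $*$ by $(0,*)$. These marks lie in a compact metric space. By Lemma \ref{lem:A2} we may assume that the resulting marked graphons converge to a marked graphon $(X,\nu,W,\kappa)$, whose marks we write as $(\rho,\tau,b^1,b^2,\dots)$.

We will use the following consequence. Let $Q(y)$ be a finite linear combination of functions of the form
\begin{equation}\label{eq:Q}
\psi_r(\kappa(y))\int\prod_{uv\in E(C)}W(x_u,x_v)\prod_{v\ne r}\psi_v(\kappa(x_v))\,d\nu(x_v)\qquad(x_r=y),
\end{equation}
with $C\in\FF$ and continuous $\psi_v$. Then {\it the distribution of $Q$ in the $n$-th graphon converges weakly to its distribution in the limit}. Indeed, $Q$ is uniformly bounded, and all its moments converge by Lemma \ref{lem:A1}.

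\begin{claim}
The limit graphon comes from a star.
\end{claim}

The distributions of the marks converge weakly. So almost everywhere $\rho\notin(1/3,2/3)$, and $\rho=0$ where $\tau=*$. Every star satisfies $\pi(\rho<\eps)\le\eps$. Hence in the limit $\rho>0$ almost everywhere on $\Omega=\{\tau\ne*\}$. By Lemma \ref{lem:A1}, $W$ vanishes almost everywhere outside $\Omega\times\Omega$. So we may collapse $X\setminus\Omega$ to one point. Put $\mu=\rho^{-2}\nu$ on $\Omega$ and $A=\{\rho\ge2/3\}$. Then $\mu(A)\le1$, since $\mu(A)$ is the $\nu$-integral of a continuous function of $\rho$.

In each of the finite stars,
\[
T\chi_\eps\le1\qquad\text{and}\qquad0\le\rho-\tfrac23\one_A-\tfrac13T(\chi_\eps\rho)\le\eps .
\]
Both expressions are linear combinations of functions \eqref{eq:Q}, so the inequalities hold almost everywhere in the limit. Letting $\eps\to0$ and deleting a null set, we get $\deg\le1$ and $\rho=\frac23\one_A+\frac13T\rho$. Iterating this equation gives \eqref{eq:rho}. So $S=(\Omega,\mu,W,A)$ is a star, and $\rho$ and $\nu$ are the ones associated with it. This proves the Claim.

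It follows that $S(G_n,x_n)\to S$ in $\Delta_m$. By Lemma \ref{lem:count}, $\theta[S,\tau]=\theta$.

\medskip

Fix $j$ and a prime graph $F$. Let $R(y)$ be the integral $s_y(B,\tau^F;S)$ with the additional factor
\begin{equation}\label{eq:bracket}
1-\prod_{u\sim r}\bigl(1-\chi_{1/j}(x_u)\bigr).
\end{equation}

\begin{claim}
$\tau_y(F)-b^j_y(F)=R(y)$ for almost every $y\in\Omega$.
\end{claim}

In the finite stars this holds by the definition of $b^j_y$. Let $R_\eps$ be obtained from $R$ by inserting the further factor $\prod_{v\ne r}\chi_\eps(x_v)$. We show that in every star marked by $M$,
\begin{equation}\label{eq:Reps}
\int|R-R_\eps|\,d\pi\le L\eps\qquad(\eps\le1/(2j)),
\end{equation}
where $L$ depends only on $B$ and $j$. If $B=K_2$, then $R=R_\eps$. Otherwise $B$ is 2-connected. The factor \eqref{eq:bracket} is at most $j\sum_{u\sim r}\rho(x_u)$, and $\pi\le\rho\mu$. For each neighbor $u$ of $r$, every node of $B$ lies on a cycle through the edge $ru$, and hence on a path from $r$ to $u$. So \eqref{eq:Reps} follows from Lemma \ref{lem:tight} with $J=B$.

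Thus $\int|\tau(F)-b^j(F)-R_\eps|\,d\pi\le L\eps$ in the finite stars. The function inside the absolute value, extended by $0$ to $*$, is a linear combination of functions \eqref{eq:Q}. So the same bound holds in the limit. Applying \eqref{eq:Reps} to the limit star and letting $\eps\to0$ proves the Claim.

\medskip

Finally, let $j\to\infty$. Since $\rho>0$, the factor \eqref{eq:bracket} tends to $1$, and so $R(y)\to s_y(B,\tau^F;S)$. By \eqref{eq:beta}, $b^j_y\to\beta^\tau_y$ for almost every $y$. As $\Theta$ is closed, $\beta^\tau_y\in\Theta$.
\end{proof}

\subsection{Approximating a Tree by Finite Graphs}

\begin{lemma}\label{lem:realize}
In every system, $t_z\in\Theta$ for all $z$.
\end{lemma}

\begin{proof}
We prove by induction on $k\ge2$ that every $t_z$ can be approximated arbitrarily well by types, on all graphs with at most $k$ nodes. For $k=2$ this only asks for a node of suitable degree.

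Assume the statement for $k$, and fix $z$ and $\eps>0$. There is a finite list of rooted admissible pairs such that every $t_{z'}$ is within $\eps$ of one of their types, on all graphs with at most $k$ nodes. Replacing each node by $l$ copies and multiplying the degree bound by $l$ does not change types. So for all sufficiently large $d$ and every $z'$, there is a rooted graph $G_{z'}$ with degree bound $d$ whose type is within $2\eps$ of $t_{z'}$ on these graphs.

If $\mu_z(A_z)=0$, then $t_z$ is the type of an isolated node. Otherwise choose a set $\Omega'\supseteq A_z$ of finite measure, so large that restricting the integrals in \eqref{eq:tz} to $\Omega'$ changes $t_z(F)$ by at most $\eps$ whenever $|F|\le k+1$.

Sample $\lfloor d\mu_z(\Omega')\rfloor$ independent points $y_i$ from the normalized measure on $\Omega'$. Join $i$ and $j$ independently with probability $W_z(y_i,y_j)$, and join a root to all $i$ with $y_i\in A_z$. Call this graph the core. Attach to each node $i$ its own copy of $G_{\beta_z(y_i)}$, by the root. By \eqref{eq:degree}, Hoeffding's inequality and a union bound, all degrees are at most $(1+3\eps)d$ with probability tending to $1$ as $d\to\infty$.

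Let $2\le|F|\le k+1$. In a graph with degrees $O(d)$, only $O(d^{|F|-2})$ rooted homomorphisms of $F$ are not injective, so we may count the injective ones. Each attached graph meets the core in a single node, which is not the root. Hence the edges that an injective homomorphism maps into the core form a full trunk $C$, and $F_v^C$ is mapped into the graph attached at the image of $v$. Conversely, all such injective maps of $C$ and of the graphs $F_v^C$ combine to an injective homomorphism of $F$.

Each $F_v^C$ has at most $k$ nodes. Divide the count by $d^{|F|-1}$. Up to an error $O_k(\eps)+o(1)$, the term belonging to $C$ is the normalized number of copies of $C$ in the core, with node weights $\varphi^C_v(y_i)$. This has variance $O(1/d)$, and its expectation tends to the integral $s(C,\varphi^C;S_z)$ restricted to $\Omega'$. So with probability tending to $1$, the type of the root, taken with the degree bound $(1+3\eps)d$, is within $O_k(\eps)$ of $t_z$ on all graphs with at most $k+1$ nodes.
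\end{proof}

\section{The Canonical Form}

\subsection{The Universal System}

Let $\theta\in\Theta$. By Lemmas \ref{lem:limit} and \ref{lem:iso}(i), we can choose a twin-free marked star $(S_\theta,\tau)$ of type $\theta$ such that $\beta^\tau_y\in\Theta$ for every $y$. Put $\beta_\theta(y)=\beta^\tau_y$, and let $\UU$ be the family of the marked stars $(S_\theta,\beta_\theta)$.

\begin{lemma}\label{lem:U}
$\UU$ is a system. It satisfies $t_\theta=\theta$, and the marking $\tau_\theta$ of Lemma \ref{lem:rec} is the chosen marking $\tau$.
\end{lemma}

\begin{proof}
We have $\mu_\theta(A_\theta)=\theta(K_2)$. Taking $F=K_2$ in \eqref{eq:beta} gives $\deg(y)+\beta^\tau_y(K_2)=\tau_y(K_2)\le1$, which is \eqref{eq:degree}.

Next, let the $\psi_v$ be coordinate functions. Substituting \eqref{eq:beta} expresses $s(C,(\psi_v\circ\beta_\theta)_v;S_\theta)$ as a linear combination of the quantities in Lemma \ref{lem:read}. So it is a Borel function of $\theta$. The monotone class theorem extends this to all bounded Borel $\psi_v$. Hence $\UU$ is a system.

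We prove the last two assertions together, for all $\theta$, by induction on $|F|$. We may assume that $F$ is prime. By Lemma \ref{lem:rec} and the induction hypothesis,
\[
t_\theta(F)=s(B,\tau^F;S_\theta)=\theta(F).
\]
Then \eqref{eq:rec} and \eqref{eq:beta} give $\tau_{\theta,y}(F)=\beta^\tau_y(F)+s_y(B,\tau^F;S_\theta)=\tau_y(F)$.
\end{proof}

\subsection{Conclusion of proofs}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
(i) Morphisms preserve moments, so by Lemma \ref{lem:U} the only candidate is $z\mapsto t_z$. This map is Borel, and its values lie in $\Theta$ by Lemma \ref{lem:realize}.

Let $\theta=t_z$. The marked stars $(S_z,\tau_z)$ and $(S_\theta,\tau_\theta)$ have the same type, and the second is twin-free. By Lemma \ref{lem:iso} there is a weak isomorphism $\phi$ from the first to the second. It preserves the functions \eqref{eq:beta}. By \eqref{eq:rec}, this means that $t_{\beta_z(y)}=\beta_\theta(\phi(y))$ almost everywhere. So $z\mapsto t_z$ is a morphism.

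(ii) The markings $\tau$ and $\beta^\tau$ have the same twins, so the stars of $\UU$ are twin-free. Given a marked star as in the statement, add it to $\UU$ as a new element $z$. The result is a system. The marking $\tau_z$ is twin-free, so by Lemma \ref{lem:iso}(ii) the map $\phi$ above can be taken to be an isomorphism onto $S_{t_z}$. If the star is also isomorphic to $(S_\theta,\beta_\theta)$, then $t_z=t_\theta=\theta$.

(iii) Weakly isomorphic random trees have the same moments. The moments are the integrals of the coordinate functions against the distribution of $t_z$. These functions span a dense subspace of $C(\Theta)$, so equal moments give equal distributions. If the distributions are equal, then the morphisms in (i) show that the random trees are weakly isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Part (i) follows from Lemmas \ref{lem:realize} and \ref{lem:U}.

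For (ii), let $\lambda_n$ be the distribution of the type of a uniform random node of $G_n$. Then $\int\theta(F)\,d\lambda_n(\theta)=t(F,G_n,d_n)$ converges for every $F\in\FF$. Hence $\lambda_n$ converges weakly to a probability measure $\lambda$ on $\Theta$, and $(\UU,\lambda)$ is a limit of the sequence. Uniqueness is Theorem \ref{thm:unique}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
We show that for any nodes $x_n,x'_n$ of admissible pairs,
\begin{equation}\label{eq:equiv}
D_\infty(x_n,x'_n)\to0\quad\Longleftrightarrow\quad m(\theta_{x_n},\theta_{x'_n})\to0 .
\end{equation}
We repeatedly use the following observation. Let $D,D'$ be pseudometrics bounded by $1$, and suppose that $D'\to0$ along every sequence of pairs along which $D\to0$. Then for every $\eta>0$ there is an $L\ge1$ with $D'\le\eta+LD$.

First we prove by induction on $k$ that $D_k(x_n,x'_n)\to0$ implies $\theta_{x_n}(F)-\theta_{x'_n}(F)\to0$ whenever $|F|\le k+1$. This is trivial for $k=0$. For the step from $k$ to $k+1$ we may assume that $F$ is prime. Each $F_v$ has at most $k+1$ nodes, so for every $\eta>0$ there is an $L$ with
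\[
|\theta_y(F_v)-\theta_{y'}(F_v)|\le\eta+LD_k(y,y').
\]
This remains true if $y$ or $y'$ is the point $*$, where the functions are $0$. Now apply Lemma \ref{lem:count} to nearly optimal couplings in the definition of $D_{k+1}(x_n,x'_n)$. This proves the implication from left to right in \eqref{eq:equiv}.

Conversely, suppose that $m(\theta_{x_n},\theta_{x'_n})\to0$. By Lemma \ref{lem:limit}, every subsequence has a further subsequence along which $S(G_n,x_n)$ and $S(G'_n,x'_n)$ converge in $\Delta_m$ to stars of the same type. By Lemma \ref{lem:iso}, both limits have weak isomorphisms to one twin-free star. The graph of a weak isomorphism carries a coupling of cost $0$, so the two limits are at distance $0$. Therefore
\[
\Delta_m\bigl(S(G_n,x_n),S(G'_n,x'_n)\bigr)\to0 .
\]
Assume that $m\to0$ always implies $D_k\to0$, as is trivial for $k=0$. Then for every $\eta>0$ we have $D_k\le\eta+Lm$ for some $L\ge1$, and hence $\Delta_{D_k}\le\eta+L\Delta_m$. It follows that $D_{k+1}(x_n,x'_n)\to0$. This proves \eqref{eq:equiv}.

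So for every $\eta>0$ there is an $L$ with $D_\infty\le\eta+Lm$ and $m\le\eta+LD_\infty$. Every coupling of two distributions of types lifts to a coupling of the uniform distributions on the nodes. Hence the same inequalities hold between $\delta$ and the Wasserstein distance, with respect to $m$, of the distributions of types. The Wasserstein distance metrizes the compact space of probability measures on $\Theta$. On this space the moments are continuous and separate points. Both (i) and (ii) follow by compactness.
\end{proof}

The Corollary is immediate from Theorems \ref{thm:exist} and \ref{thm:metric}.

\section{Appendix: Marked graphons}

The facts below are standard. They are the versions with node marks of the counting lemma and the compactness theorem of Lov\'asz and Szegedy \cite{LS,LS2}; for real-valued marks see Levie \cite{Le}. We include the proofs in the form that we use.

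Let $(Y,D)$ be a compact metric space. A {\it marked graphon} is a standard probability space $(X,\nu)$ with a symmetric Borel function $W:X^2\to[0,1]$ and a Borel map $\kappa:X\to Y$. The distance of two marked graphons is
\[
\inf_\gamma\Bigl(\|W-W'\|_{\square,\gamma}+\int D(\kappa,\kappa')\,d\gamma\Bigr),
\]
where $\gamma$ ranges over couplings. The cut norm does not change if sets are replaced by $[0,1]$-valued functions, or if the kernel is pulled back by a measure preserving map. Gluing two couplings along their common marginal therefore gives the triangle inequality. This argument applies to any pseudometric on the marks.

\begin{lemma}\label{lem:A1}
Let $J$ be a graph, let $\varphi_v:X\to[0,1]$ and $\varphi'_v:X'\to[0,1]$ be Borel functions, and let $\gamma$ be a coupling. Put
\[
I=\int\prod_{uv\in E(J)}W(x_u,x_v)\prod_v\varphi_v(x_v)\,d\nu(x_v),
\]
and define $I'$ similarly. Then
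\[
|I-I'|\le|E(J)|\,\|W-W'\|_{\square,\gamma}+\sum_v\int|\varphi_v-\varphi'_v|\,d\gamma .
\]
In particular, if $\varphi_v=\psi_v\circ\kappa$ with continuous real functions $\psi_v$, then $I$ is a continuous function of the marked graphon.
\end{lemma}

\begin{proof}
Write both integrals with respect to $\gamma$, and exchange one factor at a time. Exchanging a node weight costs at most $\int|\varphi_v-\varphi'_v|\,d\gamma$. When the factor of an edge $uv$ is exchanged, fix all variables except $x_u$ and $x_v$. Since $J$ is simple, the other factors form a product of a $[0,1]$-valued function of $x_u$ and one of $x_v$. So the cost is at most $\|W-W'\|_{\square,\gamma}$. The last statement follows by linearity and uniform continuity.
\end{proof}

\begin{lemma}\label{lem:A2}
Every sequence of marked graphons has a convergent subsequence.
\end{lemma}

\begin{proof}
By the weak regularity lemma \cite{FK}, every partition with $q$ classes has a refinement with at most $4^{k^2}q$ classes such that averaging $W$ over the products of classes changes it by at most $1/k$ in cut norm.

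So for the $n$-th graphon we can choose successively finer partitions $P_{n,1},P_{n,2},\dots$ such that $P_{n,k}$ has this property, and the marks in each of its classes form a set of diameter at most $1/k$. Allowing empty classes, we may index $P_{n,k}$ by a finite set $I_k$, where the sets $I_k$ and the refinement maps $I_{k+1}\to I_k$ do not depend on $n$. Choose a mark occurring in each nonempty class. Pass to a subsequence along which, for every $k$, the measures of the classes converge, and so do the averages of $W$ and the chosen marks for all classes of positive limiting measure.

The limits define a probability measure $\nu$ on the inverse limit $X$ of the sets $I_k$. They also define a bounded martingale of step functions $W^k$ on $X^2$, and step functions $\kappa^k:X\to Y$ with $D(\kappa^k,\kappa^l)\le1/k$ almost everywhere for $l\ge k$. Let $W=\lim W^k$ and $\kappa=\lim\kappa^k$. Comparing through the step functions of level $k$, the upper limit of the distances from our graphons to $(X,\nu,W,\kappa)$ is at most $3/k+\|W-W^k\|_1$. This tends to $0$ as $k\to\infty$.
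\end{proof}

\end{document}
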